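\documentclass[11pt]{amsart}
\usepackage[a4paper,textwidth=450pt,textheight=675pt]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\mX}{\mathcal{X}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mQ}{\mathbb{Q}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mV}{\mathbb{V}}
\newcommand{\He}{\mathbb{H}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\Pic}{Pic}
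\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tie}{tie}
\DeclareMathOperator{\cro}{cr}
\DeclareMathOperator{\mob}{mob}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Stable Bundles of Arbitrary Rank on Toric Orbifold Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an explicit formula for the generating function of Euler characteristics of moduli spaces of $\mu$-stable bundles on a projective toric orbifold surface. It holds for every rank, first Chern class and polarization, and its coefficients are finite sums over trees attached to closed braids. For a generic polarization, we prove that the rank $R$ generating function is a mixed mock modular form of depth at most $R-1$. The results apply to all Hirzebruch orbifolds and all weighted projective planes. In particular, they give the modularity conjectured in rank $2$ by Gholampour, Jiang and Kool.
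\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By the work of A.~A.~Klyachko \cite{Kly90}, a toric bundle on a toric surface is a vector space with one filtration for each ray of the fan. Torus localization therefore expresses the Euler characteristic of a moduli space of stable bundles through configuration spaces of flags. In rank $2$ on $\mP^2$, the answer is given by Hurwitz class numbers \cite{Kly91}. M.~Kool \cite{Koo15} wrote down the localization formula for all smooth toric surfaces and all ranks, with the Euler characteristics of the configuration spaces as coefficients. These coefficients have been evaluated in rank $2$, and in rank $3$ on $\mP^2$ \cite{Koo15,Wei11}; see \cite{KPT26} for a recent account. By wall-crossing, S.~Mozgovoy \cite{Moz13} and J.~Manschot \cite{Man17} found formulas in all ranks for smooth ruled surfaces and for $\mP^2$. $S$-duality predicts that such series are mock modular of depth one less than the rank \cite{VW94,AMP20}.

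Less is known for stacks. A.~Gholampour, Y.~Jiang and M.~Kool \cite{GJK17} computed the rank $2$ series of the weighted projective plane $\mP(a,b,c)$. They proved its modularity for $a,b,c\le2$ when there are no strictly semistable bundles, and conjectured modular properties for all weights. W.~Wang \cite{Wan18} treated the Hirzebruch orbifolds $\mH_r^{ab}$. He related torsion free sheaves to bundles by a product formula, and computed the series of rank $2$ bundles for one fixed polarization. Recently P.~Kundu \cite{Kun26} described the fixed point locus for general toric Deligne--Mumford stacks and computed rank $1$ series. We know of no earlier formula in rank greater than $2$ on these orbifolds.

Let $\mX$ be a projective toric orbifold surface whose fan has $n$ rays, and let $H$ be an ample $\mQ$-divisor. Denote by $M^{\mathrm{vb}}(R,c_1,\Delta)$ the moduli space of $\mu$-stable bundles of rank $R$, determinant $c_1\in\Pic\mX$ and discriminant $\Delta=c_1^2/2R-\mathrm{ch}_2\in\mQ$. We study
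$$\sH_{R,c_1}(q)=\sum_{\Delta}e\big(M^{\mathrm{vb}}(R,c_1,\Delta)\big)\,q^{\Delta}.$$

In Section 2, we describe the torus fixed locus by the weights $\lambda$ of the filtrations and the relative positions $w\in S_R^n$ of consecutive flags. We draw $(w,\lambda)$ as a closed braid and attach to it a rational number $\kappa(w,\lambda)$, which is a finite sum over trees.

In Section 3, we count stable configurations over finite fields. We use the Harder--Narasimhan recursion \cite{Rei03} and the method of Mozgovoy and Reineke \cite{MR09}. The new point is that the relative positions can be carried through the whole computation, using characters of Hecke algebras. In Section 4, we deduce the following formula, where $\mob$ is the M\"obius function.

\begin{theorem}\label{main1}
For any $\mX$, $H$, $R\geq 1$ and $c_1\in\Pic\mX$, set
$$\sK_{R,c_1}(q)=\sum_{\lambda\in\Lambda(R,c_1)}\frac1{|S_\lambda|}\sum_{w\in S_R^n}\kappa(w,\lambda)\,q^{\Delta(w,\lambda)},$$
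with $\Lambda(R,c_1)$ and $S_\lambda$ as in Section \ref{fixed}, $\Delta(w,\lambda)$ as in \eqref{disc}, and $\kappa$ as in \eqref{kappa}. After summing over $w$, only finitely many $\lambda$ contribute to each power of $q$, and
$$\sH_{R,c_1}(q)=\sum_{m\mid R}\frac{\mob(m)}{m^2}\sum_{\substack{c\in\Pic\mX\\ mc=c_1}}\sK_{R/m,c}(q^m).$$
\end{theorem}

Strictly semistable bundles are allowed here. For $\mX=\mH_r^{ab}$, the theorem extends Wang's computation to all ranks and all polarizations. In rank $2$, his eleven sums are replaced by two (Proposition \ref{rank2}).

We call $H$ \emph{generic} for $(R,c_1)$ if there are no $c\in\Pic\mX$ and $0<k<R$ with $c\cdot H/k=c_1\cdot H/R$. For $R=2$, this says exactly that there are no strictly semistable bundles with determinant $c_1$. In Section 5, we prove the following.

\begin{theorem}\label{main2}
Suppose $H$ is generic for $(R,c_1)$. Then $\sH_{R,c_1}$ is given by the sum for $\sK_{R,c_1}$ restricted to those $w$ whose product is an $R$-cycle. It is a mixed mock modular form of weight $n(R-1)/2$ and depth at most $R-1$, in the sense of Definition \ref{mock}.
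\end{theorem}

Remark \ref{gjk} explains how this gives the modularity conjectured in \cite{GJK17}. We make no claim of modularity for non-generic $H$. In that case a divisor function already appears in Klyachko's series for $\mP^2$.

\begin{remark}
Surfaces with a nontrivial generic stabilizer, such as $\mH_r^{ab}$ with $\gcd(a,b)>1$, are also covered. The generic stabilizer acts on a stable bundle by a character. After tensoring with a line bundle this character is trivial, and the bundle descends to the underlying orbifold.
\end{remark}

\section{Sheaves on Toric Orbifolds}

\subsection{Stacky Fans}

Let $\rho_1,\dots,\rho_n\in\mZ^2$ generate the rays of a complete fan in counterclockwise order. They need not be primitive, and indices are read modulo $n$. The associated orbifold is $\mX=[Z/G]$ \cite{BCS05}. Here $Z\subset\mC^n$ is the smooth toric variety whose maximal cones are spanned by consecutive basis vectors, and $G$ is the kernel of the map $(\mC^*)^n\to(\mC^*)^2$ given by the $\rho_j$.

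The group $\Pic\mX$ is generated by the toric divisors $D_j$, with relations $\sum_j\langle m,\rho_j\rangle D_j=0$ for $m\in\mZ^2$. The only intersection numbers which can be nonzero are
$$D_j\cdot D_{j+1}=\frac1{\det(\rho_j,\rho_{j+1})},\qquad D_j^2=-\frac{\det(\rho_{j-1},\rho_{j+1})}{\det(\rho_{j-1},\rho_j)\det(\rho_j,\rho_{j+1})}.$$
We set $\theta_j=H\cdot D_j>0$.

Choose a generating sheaf $\mathcal E$ whose fibers are multiples of the regular representations of the stabilizers. For example, take a sum of representatives of $\Pic\mX/k\Pic\mX$ with $k$ sufficiently divisible. By Riemann--Roch, the modified slope of \cite{Nir08} defines the same stability as $c_1\cdot H/R$. The modified Hilbert polynomial of a bundle depends only on $R$, $c_1$, $\Delta$ and the representations of the generic stabilizers of the $D_j$ on its fibers. So $M^{\mathrm{vb}}(R,c_1,\Delta)$ is of finite type by \cite{Nir08}.

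\subsection{Fixed Point Loci}\label{fixed}

A \emph{configuration} $E$ of rank $R$ is an $R$-dimensional vector space $V$ with $n$ decreasing filtrations $F_1,\dots,F_n$, indexed by $\mR$. Its \emph{weights} $\lambda$ are the jumps $\lambda_{j,1}\ge\dots\ge\lambda_{j,R}$ of the $F_j$. We write $S_\lambda\subset S_R^n$ for the stabilizer of $\lambda$. The degree is $\sum_{j,i}\theta_j\lambda_{j,i}$, and the slope $\mu$ is the degree divided by $R$.

Subspaces and quotients inherit filtrations, and this defines stability and semistability. Harder--Narasimhan filtrations exist. The semistable configurations of a given slope form an abelian category of finite length, whose simple objects are the stable ones \cite{FW94}.

Any two filtrations are split by a common basis. Hence the relative position of $F_j$ and $F_{j+1}$ is a multiset $A_j$ of $R$ pairs of weights. We call $A=(A_1,\dots,A_n)$ the \emph{type} of $E$. Types add under direct sums. Let $e(A)$ be the Euler characteristic of the moduli space of stable complex configurations of type $A$. Put $c_1(A)=\sum_{j,i}\lambda_{j,i}D_j$ and
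\begin{equation}\label{disc}
\Delta(A)=\frac{c_1(A)^2}{2R}-\sum_{j}\sum_{(u,u')\in A_j}\Big(\frac{u^2}2D_j^2+uu'\,D_j\cdot D_{j+1}\Big).
\end{equation}
A vector $m\in\mZ^2$ \emph{shifts} the weights by $\lambda_{j,i}\mapsto\lambda_{j,i}+\langle m,\rho_j\rangle$. Let $\Lambda(R,c_1)$ be the set of integral weights with $\sum\lambda_{j,i}D_j=c_1$, modulo shifts.

The following is the localization formula of \cite{Koo15,GJK17,Wan18,Kun26}, in the form we need.

\begin{proposition}\label{loc}
We have $\sH_{R,c_1}(q)=\sum_A e(A)q^{\Delta(A)}$, where $A$ runs over the integral types of rank $R$ with $c_1(A)=c_1$, modulo shifts. For each value of $\Delta$, only finitely many of these types admit a stable configuration.
\end{proposition}

\begin{proof}
The torus $(\mC^*)^n$ acts on the moduli space, and the fixed locus has the same Euler characteristic as the whole space. Let $\mF$ be a fixed point, viewed as a $G$-equivariant bundle on $Z$. Since $\mF$ is simple, the lifts of elements of $(\mC^*)^n$ to $\mF$ form an extension of $(\mC^*)^n$ by $\mC^*$, with a given splitting over $G$. The quotient $(\mC^*)^n/G$ is a torus, so the splitting extends, uniquely up to a character $m\in\mZ^2$.

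By \cite{Kly90}, the $(\mC^*)^n$-equivariant bundles on $Z$ are the integral configurations. Twisting by $m$ shifts the weights. On the $j$th chart, the equivariant Chern roots are $uD_j+u'D_{j+1}$ for $(u,u')\in A_j$. An equivariant class on $Z$ is determined by its restrictions to the charts, so the bundle has invariants $c_1(A)$ and $\Delta(A)$.

If an equivariant bundle is not stable, then the projective Quot scheme containing a destabilizing subsheaf has a torus fixed point. Thus stability can be tested on saturated equivariant subsheaves, that is, on subspaces of $V$. The finiteness statement holds because the moduli space is of finite type.
\end{proof}

\subsection{Diagrams}

Let $\beta=(\beta_1,\dots,\beta_n)$ be words in the simple transpositions $s_1,\dots,s_{R-1}$. On a horizontal annulus $S^1\times\mR$, mark $n$ vertical lines, called \emph{gates}. Put $R$ points on the $j$th gate, with weights $\lambda_{j,1},\dots,\lambda_{j,R}$ from top to bottom. Draw the braid diagram of $\beta_j$ between the gates $j$ and $j+1$. This gives a union of closed curves, the \emph{diagram} of $(\beta,\lambda)$.

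For a permutation we use the following \emph{standard} reduced word. First move the strand which ends on top up to the top, then move the strand which ends second up to the second place, and so on. Erasing strands from a standard word gives a standard word. In this way $w\in S_R^n$ defines a diagram. The pairs of weights at the ends of its strands form a type $A(w,\lambda)$, and we write $\Delta(w,\lambda)=\Delta(A(w,\lambda))$.

To \emph{smooth} a crossing is to replace it by an upper and a lower horizontal arc. After a set $S$ of crossings is smoothed, the resulting closed curves are called the \emph{pieces} of $S$. A union $P$ of pieces has a rank, which is its number of points on any gate. It also has weights, and hence a slope $\mu(P)$. For disjoint unions of pieces $P$ and $P'$, put
$$\iota(P,P')=\tfrac12\cro(P,P')-\rk P\cdot\rk P'-\tie(P,P')\in\mZ .$$
Here $\cro$ counts the crossings of $P$ with $P'$. The number $\tie$ counts the pairs consisting of a point of $P$ and a point of $P'$ which lie on the same gate and have the same weight, the point of $P$ being the lower one.

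Each crossing in $S$ defines an oriented edge from the piece containing its lower arc to the piece containing its upper arc. Consider all pairs $(S,\Gamma)$, where $\Gamma$ is an oriented tree on the set of pieces of $S$, obtained from these $|S|$ edges by adding further oriented edges. We call the added edges \emph{free}. For an edge $\alpha$, let $\alpha^-$ be its tail and $\alpha^+$ its head. Let $\Gamma_\alpha$ be the union of the pieces in the component of $\Gamma-\alpha$ containing $\alpha^-$. With $\mu$ the slope of the whole diagram, define
\begin{equation}\label{kappa}
\kappa(\beta,\lambda)=\sum_{(S,\Gamma)}\ \prod_{P}\frac{(-1)^{\rk P-1}}{\rk P}\prod_{\alpha\text{ free}}\iota(\alpha^-,\alpha^+)\int\prod_{\alpha\in\Gamma}\Big(\one_{h_{\alpha^-}<h_{\alpha^+}}-\one_{\mu(\Gamma_\alpha)\ge\mu}\Big)\,dh .
\end{equation}
The integral has one variable $h_P\in[0,1]$ for each piece $P$. Its integrand depends only on the order of these variables, so it is an average over the orderings of the pieces.

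If the diagram is a single closed curve, we call it a \emph{knot}. For a knot there are no free edges. The sets $S$ which occur are then those whose chords, drawn on the circle parametrizing the knot, do not cross each other.

\section{Counting Configurations}

In this section $n\ge1$ is arbitrary, the $\theta_j$ are any positive numbers, and the weights are real. Our goal is the following identity of formal series in symbols $x^A$.

\begin{theorem}\label{types}
$$\sum_A e(A)\sum_{m\ge1}\frac{x^{mA}}{m^2}=\sum_{R\ge1}\ \sum_{\lambda}\frac1{|S_\lambda|}\sum_{w\in S_R^n}\kappa(w,\lambda)\,x^{A(w,\lambda)} .$$
\end{theorem}

\begin{example}
Let $n=1$, $R=3$ and $\lambda=0$. The values of $\kappa$ are $\frac{41}6$ for the identity, $-3$ for $s_1$ and $s_2$, $1$ for the two $3$-cycles, and $-\frac{13}6$ for the longest element. Their average is $\frac19$, which is the contribution of the trivial rank $1$ configuration with $m=3$.
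\end{example}

\subsection{Hall Product}

We work over the field with $L$ elements. Besides the commutative product $x^Ax^{A'}=x^{A+A'}$, we need a second product.

Let $A^1,\dots,A^k$ be types. Fix a chain $0=W_0\subset\dots\subset W_k=V$ with $\dim W_c/W_{c-1}=\rk A^c$, and let $U$ be the unipotent radical of its stabilizer. Given a filtration on each $W_c/W_{c-1}$, a \emph{lift} is a filtration of $V$ inducing them. The group $U$ acts transitively on the lifts.

For each $j$, choose on every $W_c/W_{c-1}$ a pair of filtrations in position $A^c_j$. Fix a lift of the first members of these pairs. Let $\ell_j(A_j)$ be the number of lifts of the second members which are in position $A_j$ relative to it. This number does not depend on the choices. Set
$$x^{A^1}*\dots*x^{A^k}=\frac1{|U|}\sum_A\prod_j\ell_j(A_j)\,x^A .$$
Lifts can be chosen in stages, so these are the iterated products of an associative multiplication.

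\begin{lemma}\label{hall}
Let $E'$ and $E''$ be configurations on $W$ and $V/W$. Suppose no nonzero subobject of $E''$ has larger slope than a nonzero quotient of $E'$. Then
$$\frac1{|U|}\sum_E x^{A(E)}=x^{A(E')}*x^{A(E'')},$$
where $E$ runs over the configurations on $V$ inducing $E'$ and $E''$.
\end{lemma}

\begin{proof}
Here $U=\Hom(V/W,W)$. The stabilizer of every lift of the $j$th filtrations is the subspace $U_j$ of maps preserving them. If $\sum_j U_j\ne U$, the trace pairing gives a nonzero map $W\to V/W$ which strictly raises all the filtrations. Its image has larger slope as a subobject of $E''$ than as a quotient of $E'$, a contradiction. So $\sum_jU_j=U$.

Fix $A$. For $u\in U$, let $N(u)$ count the sequences of lifts $F_1,\dots,F_{n+1}$ with consecutive positions $A_1,\dots,A_n$ and $F_{n+1}=uF_1$. Then $\sum_uN(u)=|U|\prod_j\ell_j(A_j)$. Applying $u_j\in U_j$ to $F_{j+1},\dots,F_{n+1}$ shows that $N(u+u_j)=N(u)$. Thus $N$ is constant, and $N(0)=\prod_j\ell_j(A_j)$.
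\end{proof}

Let $N=\sum_Ex^{A(E)}/|\Aut E|$, summed over the isomorphism classes of all configurations, including $0$. Let $N_\lambda$ be its part with weights $\lambda$. Fix a slope $\mu$ and put $\delta=\deg-\mu\rk$. Let $N^{ss}$ be the part of $N$ given by $0$ and the semistable configurations of slope $\mu$. Let $Y$ be its inverse for the product $*$.

\begin{proposition}\label{Y}
We have
\begin{equation}\label{Y1}
Y=\sum_{k\ge0}(-1)^k\sum N_{\lambda^1}*\dots*N_{\lambda^k},
\end{equation}
summed over sequences of weights of positive rank such that all partial sums of the $\delta(\lambda^c)$ are $\ge0$ and the total is $0$. Moreover, for the commutative product,
\begin{equation}\label{Y2}
\log Y=\sum_{\mu(A)=\mu}\ \sum_{m\ge1}\frac{a_A(L^m)}{m(1-L^m)}\,x^{mA},
\end{equation}
where $a_A(L)$ is the number of isomorphism classes of absolutely stable configurations of type $A$.
\end{proposition}

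\begin{proof}
By Lemma \ref{hall} and the Harder--Narasimhan filtration, $N=N_{>}*N^{ss}*N_{<}$. Here $N_>-1$ is supported in $\delta>0$ and $N_<-1$ in $\delta<0$. By induction on the rank, there is a unique series $Y'$ supported in $\delta\ge0$ such that $Y'*N-1$ is supported in $\delta<0$. The inverse of $N_>*N^{ss}$ has this property. So does the right side of \eqref{Y1}, if the total is allowed to be $\geq0$. Taking the parts with $\delta=0$ gives \eqref{Y1}.

For \eqref{Y2} we follow \cite{MR09}. For $E$ semistable of slope $\mu$, let $\mob(E)$ be the M\"obius number of its lattice of subobjects of slope $\mu$. Lemma \ref{hall} gives $Y=\sum_E\mob(E)x^{A(E)}/|\Aut E|$. Now $\mob(E)=0$ unless $E=\bigoplus E_i^{m_i}$ with distinct stable $E_i$. In that case $\mob(E)=\prod(-1)^{m_i}L_i^{m_i(m_i-1)/2}$, where $L_i=|\operatorname{End}E_i|$. Hence
$$Y=\prod_i\sum_{m\ge0}\frac{x^{mA(E_i)}}{(1-L_i)\cdots(1-L_i^m)}=\exp\sum_i\sum_{m\ge1}\frac{x^{mA(E_i)}}{m(1-L_i^m)},$$
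where $E_i$ now runs over all stable objects of slope $\mu$. Those with $L_i=L^d$ correspond to Galois orbits of size $d$ of absolutely stable objects of type $A(E_i)/d$. Collecting terms gives \eqref{Y2}.
\end{proof}

\subsection{Hecke Algebra}

The Hecke algebra $\He_R$ acts on functions on the set of complete flags in $V$. The generator $T_{s_i}$ sums over the $L$ flags which differ from a given one exactly in the $i$-dimensional subspace. For a diagram $\beta$, let $T_\beta$ be the product of the generators in $\beta_1\cdots\beta_n$.

We use standard facts on $\He_R$ \cite{GP00,Mac95}. Its irreducible characters are indexed by the partitions $\nu$ of $R$. They take polynomial values in $L$ on the basis $T_w$, and specialize at $L=1$ to the characters of $S_R$. We identify them with the Schur functions $s_\nu$, so that traces on $\He_R$ are symmetric functions. The multiplicity of $s_\nu$ in the functions on flags is $L^{n(\nu)}\prod_{i\le R}(L^i-1)/\prod_h(L^h-1)$, where $h$ runs over the hook lengths.

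Let $[S_\lambda]$ be the number of ways to refine filtrations with weights $\lambda$ to complete flags. It is a polynomial in $L$ with value $|S_\lambda|$ at $L=1$. For a trace $\varphi$ on $\He_R$, put
$$[\varphi]_\lambda=\frac1{[S_\lambda]}\sum_{w\in S_R^n}\varphi(T_{w_1}\cdots T_{w_n})\,x^{A(w,\lambda)},\qquad[\varphi]=\sum_\lambda[\varphi]_\lambda .$$

A \emph{state} of a diagram is a set $S$ of crossings together with a coloring of its pieces by $1,\dots,k$, such that at each crossing of $S$ the lower arc has strictly smaller color than the upper arc. The pieces of color $c$ form a diagram $K_c$. The next formula is a version of Jaeger's composition product \cite{Jae89}.

\begin{lemma}\label{state}
Let $\lambda$ be the union of $\lambda^1,\dots,\lambda^k$. Let $\gamma$ be any coloring of the points on the gates such that the points of color $c$ have weights $\lambda^c$. Then
$$[\varphi^1]_{\lambda^1}*\dots*[\varphi^k]_{\lambda^k}=\sum_{w}x^{A(w,\lambda)}\sum(L-1)^{|S|}\prod_{c<c'}L^{\iota(K_c,K_{c'})}\prod_c\frac{\varphi^c(T_{K_c})}{[S_{\lambda^c}]},$$
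where the inner sum runs over the states of $w$ extending $\gamma$.
\end{lemma}

\begin{proof}
A complete flag $F$ in $V$ induces a flag $F^c$ in each $W_c/W_{c-1}$. Give the position $i$ the color $c$ if the $i$th step of $F$ induces a step of $F^c$. Consider the $L$ flags $F'$ which differ from $F$ exactly in dimension $i$.
\begin{itemize}
\item If the positions $i$ and $i+1$ have the same color $c$, these flags correspond bijectively to the neighbors of $F^c$ at the corresponding step. Nothing else changes.
\item If the colors differ and the smaller one is at $i$, every $F'$ induces the same flags as $F$, with the two colors exchanged.
\item If the smaller color is at $i+1$, every $F'$ again induces the same flags. One of them has the colors exchanged, and the other $L-1$ keep the colors.
\end{itemize}
The last $L-1$ choices correspond to smoothing the crossing.

Now fix $F$ with coloring $\gamma_j$, and flags $F'^c$ in position $y^c$ relative to $F^c$. We count the flags $F'$ with coloring $\gamma_{j+1}$ which induce the $F'^c$ and are in position $w_j$ relative to $F$. Since the word of $w_j$ is reduced, we may apply the three rules letter by letter. The result is a sum over the states between the two gates. Each state contributes $L-1$ for every smoothing, $L$ for every other crossing at which the smaller of two distinct colors starts on top, and the coefficient of $T_{y^c}$ in the word of color $c$, for every $c$.

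To obtain $\ell_j(A_j)$, we sum over the $w_j$ of type $A_j$ and divide by the number of such flags refining a given lifted filtration. That number is a product of cardinalities of Schubert cells. It equals $L$ to the number of pairs of equal weights on the gate $j+1$ with the smaller color below.

Multiply over $j$ and sum over the $y^c$. The diagrams $K_c$ are closed, so $K_c$ starts on top at exactly half of its crossings with $K_{c'}$. Finally $|U|=\prod_{c<c'}L^{\rk K_c\rk K_{c'}}$. These factors give the exponents $\iota(K_c,K_{c'})$.
\end{proof}

\begin{proposition}\label{exp}
We have $N=\exp_*\big(\sum_{R\ge1}[\varepsilon_R]\big)$, where
$$\varepsilon_R=\frac{(-1)^{R-1}L^{-R(R-1)/2}}{R(L^R-1)}\,p_R$$
and $p_R$ is the power sum. The function $(L-1)\varepsilon_R(T_\beta)$ is regular at $L=1$. Its value there is $(-1)^{R-1}/R$ if $\beta$ is a knot, and $0$ otherwise.
\end{proposition}

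\begin{proof}
The three rules above describe the action of $\He_R$ on the $U$-invariant functions on flags. They therefore define a representation of $\He_R$ by matrices over $\bigotimes_c\He_{R_c}$, indexed by colorings, where $R_c=\dim W_c/W_{c-1}$. At $L=1$ this is induction from $\prod_c S_{R_c}$. So its trace, composed with $\bigotimes_c\varphi^c$, is the product of symmetric functions $\prod_c\varphi^c$.

Multiply the identity of Lemma \ref{state} by $L^{\tie(\gamma)}$, where $\tie(\gamma)=\sum_{c<c'}\tie(K_c,K_{c'})$, and sum over $\gamma$. We have $\sum_\gamma L^{\tie(\gamma)}=[S_\lambda]/\prod_c[S_{\lambda^c}]$. Summing also over the $\lambda^c$, we see that the map sending $\varphi$ of degree $R$ to $L^{-R(R-1)/2}[\varphi]$ is a ring homomorphism for $*$.

The rank $R$ part of $N$ is $[\varphi]$, where $\varphi$ is the trace on functions on flags divided by $|\mathrm{GL}_R(\mathbb F_L)|$. Hence $N$ is the image of
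$$\sum_\nu\frac{L^{n(\nu)}}{\prod_h(L^h-1)}\,s_\nu=\exp\sum_{R\ge1}\frac{(-1)^{R-1}p_R}{R(L^R-1)},$$
where the equality is the Cauchy identity. At $L=1$, the trace $p_R$ is $R$ times the indicator function of the $R$-cycles.
\end{proof}

\subsection{Trees}

Let $\Gamma$ be an oriented graph on a finite set $I$. Suppose the vertices carry real numbers $\delta$, added over subsets, and distinct heights $h\in[0,1]$. An ordered partition $(I_1,\dots,I_k)$ of $I$ orders the vertices, first by blocks and then by heights. Let $\omega_h(\Gamma)=\sum(-1)^k$, summed over the ordered partitions such that $\delta(I_1\cup\dots\cup I_i)\ge0$ for all $i$ and every edge points forward. If $\delta(I)\neq0$, put $\omega_h(\Gamma)=0$ instead.

\begin{lemma}\label{omega}
The number $\omega_h(\Gamma)$ is the product of the corresponding numbers for the connected components of $\Gamma$. If $\Gamma$ is a tree and $\delta(I)=0$, then
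$$\omega_h(\Gamma)=-\prod_{\alpha\in\Gamma}\Big(\one_{h_{\alpha^-}<h_{\alpha^+}}-\one_{\delta(\Gamma_\alpha)\ge0}\Big).$$
\end{lemma}

\begin{proof}
An edge with $h_{\alpha^-}<h_{\alpha^+}$ imposes a weak inequality on the blocks of its ends. Any other edge imposes a strict inequality.

Suppose first that all inequalities are weak and $\delta(I)=0$. Call $J\subset I$ closed if no edge enters it. Then $\omega_h$ is the M\"obius number of the poset of closed sets with $\delta\ge0$.

If some closed set has $\delta>0$, let $J_0$ be minimal among the closed sets maximizing $\delta$. For closed $J$ we have $\delta(J\cup J_0)\ge\delta(J)$, with equality only if $J_0\subset J$. So $J\subset J\cup J_0\supset J_0$ contracts the proper part of the poset, and $\omega_h=0$. Otherwise the poset is a distributive lattice. Its M\"obius number vanishes unless $I$ is the union of the atoms, and then the atoms are the connected components.

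Thus $\omega_h=(-1)^{\#\text{components}}$ if every component has $\delta=0$ and all its proper nonempty closed subsets have $\delta<0$. In all other cases $\omega_h=0$. This is multiplicative. For a tree, the condition says that $\delta(\Gamma_\alpha)<0$ for all $\alpha$, as claimed.

In general, a strict inequality is the absence of a condition minus the reversed weak inequality. Expanding in this way preserves multiplicativity. In a tree, it gives the edge the factor $-\one_{\delta(\Gamma_\alpha)=0}-\one_{\delta(\Gamma_\alpha)>0}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{types}]
Substitute Proposition \ref{exp} into \eqref{Y1}. Evaluate each product by Lemma \ref{state}, averaged over the $|S_\lambda|/\prod_c|S_{\lambda^c}|$ choices of $\gamma$. For a given order of the colors, expand
$$\prod_{K\text{ before }K'}L^{\iota(K,K')}=\prod_{(K,K')}\Big(1+\one_{K\text{ before }K'}\big(L^{\iota(K,K')}-1\big)\Big).$$
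The factorials in $\exp_*$ average over the orders within each block, which is the same as integrating over the heights. We obtain $Y=\sum_{\lambda,w}y(w,\lambda)\,x^{A(w,\lambda)}/|S_\lambda|$, where
\begin{equation}\label{y}
y(\beta,\lambda)=\sum_{(S,I,\Gamma)}(L-1)^{|S|}\prod_{\alpha\text{ free}}\big(L^{\iota(\alpha^-,\alpha^+)}-1\big)\prod_{K\in I}\frac{|S_{\lambda_K}|}{[S_{\lambda_K}]}\,\varepsilon_{\rk K}(T_K)\int\omega_h(\Gamma)\,dh .
\end{equation}
Here $I$ is a partition of the pieces of $S$ into groups $K$, with weights $\lambda_K$. The oriented graph $\Gamma$ on $I$ has no loops. It consists of the edges given by $S$ and at most one free edge for each ordered pair of groups.

Each connected component of $\Gamma$ is a union of closed curves of the diagram of $w$, so it is itself a standard diagram. By Lemma \ref{omega}, the summand is multiplicative over these components. Conversely, standard diagrams with weights $\lambda^i$ can be superimposed to a standard diagram in $|S_\lambda|/\prod_i|S_{\lambda^i}|$ ways, and their types add. By the exponential formula, $\log Y$ is given by the same sum restricted to connected $\Gamma$.

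By Proposition \ref{exp}, a term is $O\big((L-1)^{\#\text{edges}-\#\text{vertices}}\big)$. So $(1-L)\log Y$ is regular at $L=1$. Its value comes only from the trees whose vertices are single pieces. By Lemma \ref{omega}, this value is the part of slope $\mu$ of the right side of the theorem.

On the other hand, \eqref{Y2} and induction on the rank show that $a_A(L)$ is a rational function of $L$. It is an integer for every prime power, so it is a polynomial. It counts the points of the moduli space of stable configurations of type $A$. By Katz's theorem \cite{Kat08}, the value at $1$ of a polynomial point count is the Euler characteristic, so $a_A(1)=e(A)$. Multiplying \eqref{Y2} by $1-L$ and setting $L=1$ gives the left side of the theorem.
\end{proof}

\section{Generating Functions}

\subsection{Arbitrary Polarization}

\begin{proof}[Proof of Theorem \ref{main1}]
Both sides of Theorem \ref{types} are invariant under shifts. We have $c_1(mA)=mc_1(A)$ and $\Delta(mA)=m\Delta(A)$. Replace $x^A$ by $q^{\Delta(A)}$, and sum over the integral types of rank $R$ and determinant $c_1$ modulo shifts. Proposition \ref{loc} gives the finiteness statement and
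$$\sK_{R,c_1}(q)=\sum_{m\mid R}\frac1{m^2}\sum_{mc=c_1}\sH_{R/m,c}(q^m).$$
The theorem follows by M\"obius inversion.
\end{proof}

\subsection{Generic Polarization}

We call real weights $\lambda$ \emph{generic} if no choice of $k$ weights on each gate, with $0<k<R$, has slope $\mu(\lambda)$. If $H$ is generic for $(R,c_1)$, then every $\lambda\in\Lambda(R,c_1)$ is generic.

\begin{proposition}\label{generic}
Suppose $\lambda$ is generic.
\begin{enumerate}
\item For a type $A$ with weights $\lambda$, we have $e(A)=|S_\lambda|^{-1}\sum\kappa(w,\lambda)$, summed over the knots $w$ with $A(w,\lambda)=A$.
\item For a knot $\beta$, the number $\kappa(\beta,\lambda)$ depends only on $\lambda$ and on the permutations of the $\beta_j$. It does not change if two points of equal weight on a gate are exchanged.
\end{enumerate}
\end{proposition}

\begin{proof}
Perturb $\lambda$ to weights $\lambda'$ which are distinct on every gate. This does not change $\kappa$ for knots. For $\lambda'$ there are no ties, so $\iota$ is symmetric. By genericity, the two orientations of a free edge then cancel. Hence $\kappa(w,\lambda')=0$ unless $w$ is a knot. Theorem \ref{types} gives $e(A(w,\lambda'))=\kappa(w,\lambda')$.

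Complete flags are stable for $\lambda'$ exactly when the underlying filtrations are stable for $\lambda$. The fibers of the forgetful map have Euler characteristic $|S_\lambda|$. This proves (1).

For (2), define $y(\beta,\lambda')$ by \eqref{y} for arbitrary words, with $\mu=\mu(\lambda')$. It is a sum of products of matrix entries of the representations in the proof of Proposition \ref{exp}. So it depends linearly on $T_{\beta_1}\otimes\dots\otimes T_{\beta_n}$. By genericity only connected graphs contribute, and $(1-L)y(\beta,\lambda')$ is regular at $L=1$ with value $\kappa(\beta,\lambda')$. Modulo $L-1$, the element $T_{\beta_j}$ depends only on the permutation of $\beta_j$. This proves the first claim.

Exchanging two adjacent points of equal weight on the $j$th gate replaces $(\beta_{j-1},\beta_j)$ by $(\beta_{j-1}s_i,s_i\beta_j)$. Sliding a crossing through these two points changes no slope. It gives $(\beta_{j-1}s_is_i,\beta_j)$, which has the original permutations.
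\end{proof}

Mark a point on the first gate of a knot and read off the weights along the curve. This gives a sequence $d=(d_i)_{i\in\mZ/nR}$, and each $d$ arises from exactly $|S_\lambda|$ marked knots. For generic weights, all of them have the same value of $\kappa$, which we denote by $\Phi(d)$. If $H$ is generic, we conclude that
\begin{equation}\label{lattice}
\sH_{R,c_1}(q)=\frac1R\sum_{d}\Phi(d)\,q^{\Delta(d)},
\end{equation}
where $d\in\mZ^{nR}$ satisfies $\sum d_iD_i=c_1$ and is taken modulo shifts. This proves the first claim of Theorem \ref{main2}.

\subsection{Hirzebruch Orbifolds}

Let $\gcd(a,b)=1$ and $r=sa+s'b$. The orbifold $\mH_r^{ab}$ has rays $(b,s)$, $(0,1)$, $(-a,s')$, $(0,-1)$. Its Picard group is $\mZ^2$, with $D_1=(a,0)$, $D_2=(0,1)$, $D_3=(b,0)$ and $D_4=(r,1)$. Up to scale, the polarizations are given by $\theta=(a,t,b,t+r)$ with $t>\max(0,-r)$ rational. Wang's choice is $t=\gcd(a,r)\gcd(b,r)$.

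Let $c_1=(m,l)$ and $C=a+b+ab-1$. By additivity from his formula for line bundles, the modified Euler characteristic of \cite{Wan18} is
$$\chi_{\mathcal E}=\frac{RC}2+m+\frac{(C-r)l}2+\frac{2ml-rl^2}{2R}-ab\,\Delta .$$
So his series are ours after a change of variable. His product formula says that the series of torsion free sheaves is $\sH_{R,c_1}(q)\prod_{k\ge1}(1-q^{k/a})^{-2R}(1-q^{k/b})^{-2R}$. Thus it too is now known in every rank. In the generic case, after multiplication by $q^{-R(a+b)/12ab}$, it is a mixed mock modular form divided by eta functions, of total weight $-2$.

For $y\in\mZ^4$, put
$$ab\,Q^\pm(y)=\frac r4(y_2^2-y_4^2)-\frac12\big(ay_1y_2+by_2y_3+by_3y_4\pm ay_4y_1\big)$$
and $\sigma_j=\sum_{i>j}\theta_iy_i-\sum_{i\le j}\theta_iy_i$. Ignoring zeros, let $k^+(y)$ be the number of cyclic sign changes of $(y_1,\dots,y_4)$. Let $2k^-(y)$ be that of $(\sigma_1,\dots,\sigma_4,-\sigma_1,\dots,-\sigma_4)$.

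\begin{proposition}\label{rank2}
For every polarization on $\mH_r^{ab}$,
$$\sH_{2,(m,l)}(q)=\frac14\sum_y\big(k^-(y)-1\big)q^{Q^-(y)}-\frac14\sum_{y:\ \sigma_4=0}\big(k^+(y)-2\big)q^{Q^+(y)},$$
where $y\ne0$ satisfies $ay_1+by_3+ry_4\equiv m$ and $y_2+y_4\equiv l$ modulo $2$.
\end{proposition}

\begin{proof}
Omit the gates on which the two weights are equal, and apply Theorem \ref{types} to the remaining ones. Then $e(A)=\kappa$ for each diagram. Let $y_j$ be the difference of the weights of the two strands, followed from the first gate. Each diagram gives a pair $\pm y$. Its discriminant is $Q^-(y)$ for a knot, and $Q^+(y)$ for two closed curves.

For two closed curves, the only trees consist of one free edge. They give $\kappa=1-k^+(y)/2$ if $\sigma_4=0$, and $\kappa=0$ otherwise.

For a knot with $k$ crossings, $\kappa=(k-1)/2-k'$. Here $k'$ counts the crossings whose lower piece has slope $\ge\mu$. The crossings correspond to the local minima of the cyclic sequence $(\sigma,-\sigma)$, and $k'$ counts the nonnegative ones. Hence $k^-(y)=k-2k'$.
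\end{proof}

For $\mP(1,2)\times\mP^1$ with $t=2$ and $c_1=0$, the series begins $2q+5q^2+10q^3$. This agrees with Wang's general theorem for $\mP(a,b)\times\mP^1$. The expansion printed at the end of \cite{Wan18} has $8$ in place of $10$.

\section{Modularity}

Let $q=\ee(\tau)=e^{2\pi i\tau}$ and $v=\im\tau$, and put $E_2^*=E_2-3/(\pi v)$. We use the recursive notion of depth due to Zagier and Zwegers, with the convention that factors $E_2^*$ in the shadow do not count towards the depth.

\begin{definition}\label{mock}
Let $\mathfrak M^0$ consist of the holomorphic modular forms of integral or half-integral weight on congruence subgroups. For $s\geq1$, let $\mathfrak M^s$ consist of the smooth functions $f$ which transform like such forms, grow at most polynomially at the cusps, and have the following property. The derivative $\partial f/\partial\bar\tau$ is a finite sum of terms $v^{l-2}\,\overline g\,(E_2^*)^jf'$, where $g$ is a unary theta function of weight $l\in\{\frac12,\frac32\}$, $j\geq0$ and $f'\in\mathfrak M^{s-1}$.

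A series $\sum c_\Delta q^\Delta$ is a \emph{mixed mock modular form} of weight $k$ and depth at most $s$ if there is $f=\sum f_\Delta(v)q^\Delta\in\mathfrak M^s$ of weight $k$ such that $f_\Delta(v)\to c_\Delta$ as $v\to\infty$, for every $\Delta$.
\end{definition}

\subsection{Indefinite Theta Series}

Let $\mV$ be a real vector space with a lattice $\Lambda$ and a nondegenerate rational quadratic form $Q$. Put $B(x,y)=Q(x+y)-Q(x)-Q(y)$. A \emph{kernel of depth at most $s$} is a function $\Phi$, defined off finitely many rational hyperplanes, with the following two properties.
\begin{enumerate}
\item[(a)] It is a linear combination of products $\prod_i\sgn B(c_i,x)$. In each product the $c_i$ are rational and span a negative semidefinite subspace on which $Q$ has rank at most $s$.
\item[(b)] It vanishes wherever $Q<0$.
\end{enumerate}

\begin{proposition}\label{theta}
Let $\Phi$ be a kernel of depth at most $s$, and let $\nu$ be a rational vector. Suppose $\Phi$ is constant near each point of $\Lambda+\nu$, and extend it to these points by continuity. Then $\sum_{x\in\Lambda+\nu}\Phi(x)q^{Q(x)}$ converges, and is a mixed mock modular form of weight $\frac12\dim\mV$ and depth at most $s$.
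\end{proposition}

The completion is the one by generalized error functions from \cite{Zwe02,ABMP18,Naz18}; see also \cite{WR16,FK19}. Our kernels have isotropic walls, so we include a proof.

Fix $z\in\mV$ with $B(\zeta,z)\ne0$ for every rational $\zeta\ne0$. A polyhedron is called pointed if it contains no line.

\begin{lemma}\label{cone}
Let $\Pi$ be a pointed rational polyhedron on which $Q\ge0$.
\begin{enumerate}
\item There are finitely many nonzero isotropic vectors $\zeta_i\in\Lambda$ in the recession cone of $\Pi$, with $B(\zeta_i,\cdot)\ge0$ on $\Pi$, which have the following property. For each $\delta>0$ there are $\epsilon,C>0$ such that $Q(x)\ge\epsilon|x|-C$ whenever $x\in\Pi$ and all $B(\zeta_i,x)\ge\delta$.
\item Suppose $\sum_{x\in\Pi\cap(\Lambda+\nu)}q^{Q(x)}\ee(tB(x,z))$ converges absolutely for small $\im t>0$. Then it continues meromorphically to $t=0$. Its Laurent coefficients are convergent $q$-series with nonnegative exponents.
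\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $Q\ge0$ on the recession cone. An isotropic vector in the relative interior of a face of this cone is a local minimum of $Q$ on that face. So it lies in the radical of the span of the face, which is a rational subspace. Hence every face containing a nonzero isotropic vector contains one in $\Lambda$. Choose one $\zeta_i$ for each such face. Since $Q(x+t\zeta_i)\ge0$ for $t\geq 0$, we have $B(\zeta_i,x)\ge0$ on $\Pi$.

Write $x=x'+y$ with $x'\in\Pi$ and $y=\sum t_i\zeta_i$, where $t_i\ge0$ and $\sum t_i$ is maximal. The recession cone of the smallest face of $\Pi$ containing $x'$ contains no $\zeta_i$. So $Q$ is positive on its nonzero vectors, and $Q(x')\ge\epsilon|x'|^2-C$. Also $Q(x)-Q(x')=\frac12B(y,x)+\frac12B(y,x')\ge\frac\delta2\sum t_i$. This proves (1).

(2) We use induction on $\dim\Pi$. Suppose some $B(\zeta_i,\cdot)$ vanishes on $\Pi$. Multiplying the series by $1-\ee(tB(\zeta_i,z))$ gives the sum over $\Pi\setminus(\Pi+\zeta_i)$. The lattice points of this set are those of finitely many proper hyperplane sections of $\Pi$. Otherwise, the points with all $B(\zeta_i,x)>0$ give a function holomorphic near $t=0$ by (1), and the remaining points are those of a union of proper faces. In both cases we conclude by inclusion--exclusion.
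\end{proof}

For $y\in\mR^k$, define
$$C_v(y)=\int_{v<v_1<\dots<v_k}\ \prod_{i=1}^k\frac{y_i}{\sqrt{2v_i}}\,e^{-2\pi v_iy_i^2}\,dv_i .$$
Then $C_v(y)=C_1(\sqrt v\,y)$ and $|C_v(y)|\le e^{-2\pi v|y|^2}$.

\begin{lemma}\label{error}
Fix $\delta>0$ and $u\in\mR^k$ with nonzero entries. There are $\epsilon,C>0$ with the following property. If every nonzero entry of $y$ has absolute value at least $\delta$, then $a\mapsto C_1(y+au)$ extends holomorphically from $0<a<\epsilon$ to $|a|<\epsilon$, and is bounded there by $Ce^{-3\pi|y|^2/2}$.
\end{lemma}

\begin{proof}
Let $l$ be the last index with $y_l\ne0$. If $y=0$, put $l=0$ and $v_0=1$. Substitute $s_i=a\sqrt{v_i}$ for $i>l$. The integral over these variables becomes $f(a\sqrt{v_l})$, where $f$ is an iterated primitive of Gaussians. So $f$ is entire, and $f(s)=O(e^{C'|s|^2})$. For small complex $a$, the exponential factors of the remaining integrand are bounded by
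$$\exp\Big(-\tfrac{15}8\pi\sum_{i\le l}v_iy_i^2+C''|a|^2v_l\Big).$$
Since $y_l^2\ge\delta^2$ when $l>0$, the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{theta}]
The cosets involved can be split into cosets of a sublattice. So we may assume that $\Lambda$ is even and that $\nu$ lies in its dual. In Steps 1--4, $\Phi$ is an arbitrary kernel.

\emph{Step 1: smoothing.} Define $\Phi_v$ by replacing each product in (a) by the expectation of $\prod_i\sgn(B(c_i,x)+\xi_i)$. Here $\xi$ is a centered Gaussian vector with covariance $-B(c_i,c_j)/4\pi v$. Then $\Phi_v$ is bounded and $\Phi_v(x)=\Phi_1(\sqrt v\,x)$. As distributions, $8\pi v^2\partial_v\Phi_v=\partial^2\Phi_v$, where $\partial^2$ is the Laplacian of $B$.

For each wall $c^\perp$ with $Q(c)<0$, normalize $B(c,c)=-1$. Write $x_c=B(c,x)$, and let $x^\perp$ be the projection to $c^\perp$. Let $J_c\Phi$ be the jump of $\Phi$ from $x_c<0$ to $x_c>0$. It is a kernel of depth at most $s-1$ on $c^\perp$.

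Smoothing commutes with differentiation, and it does not move the isotropic walls, because $\xi_i=0$ when $c_i$ is isotropic. So off these walls,
\begin{equation}\label{grad}
d\Phi_v=\sum_c\sqrt{2v}\,e^{-2\pi vx_c^2}(J_c\Phi)_v(x^\perp)\,dx_c .
\end{equation}
By homogeneity, $2v\,\partial_v\Phi_v$ is the derivative of $\Phi_v$ in the direction $x$. We integrate from $v$ to $\infty$ and iterate. Off finitely many rational hyperplanes, this gives
\begin{equation}\label{expand}
\Phi_v(x)=\sum_{k=0}^s(-1)^k\sum_{c_1,\dots,c_k}C_v(x_{c_1},\dots,x_{c_k})\,(J_{c_k}\cdots J_{c_1}\Phi)(x^\perp).
\end{equation}
Here the $c_i$ are orthogonal, and $x^\perp$ is the projection to their orthogonal complement. In particular, $\Phi_v$ does not depend on the expression chosen in (a).

\emph{Step 2: transformation law.} Put $\phi_\tau(x)=\Phi_v(x)q^{Q(x)}$. We have $Q(x)=Q(x^\perp)-\frac12\sum x_{c_i}^2$, and the iterated jumps satisfy (b). So $\phi_\tau$ is bounded by \eqref{expand}. Hence
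$$\vartheta(\alpha,\beta;\tau)=\sum_{x\in\Lambda+\nu}\phi_\tau(x+\alpha)\,\ee\big(B(x+\alpha/2,\beta)\big)$$
is a distribution in $(\alpha,\beta)\in\mV^2$.

Subdivide the supports of the iterated jumps into pointed rational cones, and apply Lemma \ref{cone}(1) to each. It shows that the sum converges locally uniformly for $\alpha$ outside a locally finite union of rational affine hyperplanes. There $\vartheta$ is a continuous function.

The heat equation and homogeneity give $(2\pi Q-\partial^2/4\pi)\phi_i=\frac12\dim\mV\cdot\phi_i$ at $\tau=i$. This is Vign\'eras's equation. In coordinates diagonalizing $Q$, the Hermite expansion of $\phi_i$ converges as a tempered distribution, and each of its terms solves the same equation.

For each of these Schwartz functions, the theta series of all cosets transform under the Weil representation with weight $\frac12\dim\mV$; see \cite{Vig77} and \cite[Theorem 4.1]{Bor98}. Here a matrix with lower row $(c,d)$ acts on $(\alpha,\beta)$ by dividing $\alpha\tau+\beta$ by $c\tau+d$. Passing to the limit, the same law holds for $\vartheta$ as a distribution. So it holds pointwise wherever both sides are continuous. In particular, $\vartheta$ is modular for a congruence subgroup.

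\emph{Step 3: expansion at the origin.} Take $\alpha=az$, $\beta=bz$ and $t=a\tau+b$, with $a>0$ small. Then $\vartheta=\ee(atQ(z))F(a,t)$, where
$$F(a,t)=\sum_{x\in\Lambda+\nu}\Phi_v(x+az)\,q^{Q(x)}\,\ee(tB(x,z)).$$
Insert \eqref{expand} and pass to orthogonal sums of sublattices. Then $F$ becomes a finite sum of products of two series.

The first series runs over $y=(x_{c_1},\dots,x_{c_k})$ and contains the factor $C_v$. By Lemma \ref{error}, it is holomorphic in $(a,t)$ near $(0,0)$. The second runs over the lattice points $x^\perp$ for which $x^\perp+az^\perp$ lies in a given open cone. These are the lattice points of a rational polyhedron which is independent of small $a$. So Lemma \ref{cone}(2) applies to it. Thus $t^pF$ extends holomorphically to a neighborhood of $(a,t)=(0,0)$ for some $p$.

Since $a=(t-\bar t)/2iv$, we can expand $\vartheta$ in powers of $t$ and $\bar t$. The transformation law holds on an open sector in $t$, so it holds for these expansions. The part independent of $\bar t$ is obtained by putting $a=t/2iv$. Multiplying it by the invariant factor $\exp(\pi^2Q(z)E_2^*t^2/3)$, we get
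$$G_\Phi(t)=\exp\big(\pi^2Q(z)E_2t^2/3\big)\,F(t/2iv,t).$$
The coefficient of $t^m$ in $G_\Phi$ is therefore modular of weight $\frac12\dim\mV+m$. By the two lemmas, it grows at most polynomially as $v\to\infty$. This holds for every coset, and hence at every cusp.

\emph{Step 4: depth.} If $s=0$, then $G_\Phi$ is holomorphic in $\tau$. In general, $\partial/\partial\bar\tau$ acts on $F(t/2iv,t)$ as $\frac i2(\partial_v-\frac av\partial_a)$, with $q$ held fixed. By \eqref{grad},
$$\Big(\partial_v-\frac av\partial_a\Big)\Phi_v(x+az)=\sum_c\frac{x_c-az_c}{\sqrt{2v}}\,e^{-2\pi v(x_c+az_c)^2}(J_c\Phi)_v(x^\perp+az^\perp).$$
Sum over $x$, continue analytically, and put $a=t/2iv$. The terms linear in $x_c$ in the exponents cancel, and we obtain
$$\frac{\partial G_\Phi}{\partial\bar\tau}=\frac i{2\sqrt{2v}}\sum\Big(\overline{g_1}-\frac{tz_c}{2iv}\,\overline{g_0}\Big)\exp\big(-\pi^2z_c^2E_2^*t^2/6\big)\,G_{J_c\Phi}(t).$$
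The sum is over the walls $c$ and finitely many cosets, and $g_j=\sum x_c^jq^{x_c^2/2}$ is a unary theta function of weight $j+\frac12$. By induction on $s$, all Laurent coefficients of $G_\Phi$ lie in $\mathfrak M^s$.

\emph{Step 5: holomorphic part.} Now suppose $\Phi$ is constant near each point of $\Lambda+\nu$. By rationality, it is constant on balls of a fixed radius around these points. Let $f$ be the coefficient of $t^0$ in $G_\Phi$.

Let $\Pi$ be the closure of a pointed chamber on which $\Phi\ne0$, and let $x\in\Pi\cap(\Lambda+\nu)$. By (b), $Q\ge0$ on the balls around all the points $x+k\zeta_i$ with $k\geq0$. So $B(\zeta_i,\cdot)\ge0$ on the ball around $x$, and $B(\zeta_i,x)>0$. By Lemma \ref{cone}(1), the term $k=0$ of \eqref{expand} gives a function holomorphic at $t=0$. It contributes exactly $\sum\Phi(x)q^{Q(x)}$ to $f$.

For $k\ge1$, the terms with $y=0$ vanish, because the jumps of $\Phi$ vanish near lattice points. By Lemma \ref{error}, the terms with $y\neq0$ contribute to each Fourier coefficient of $f$ a quantity which tends to $0$ as $v\to\infty$.
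\end{proof}

\subsection{The Kernel of a Toric Surface}

We now apply Proposition \ref{theta} to \eqref{lattice}. For $x\in\mR^{\mZ/nR}$, put
$$(\nabla x)_i=(x_{i-1}D_{i-1}+x_iD_i+x_{i+1}D_{i+1})\cdot D_i,\qquad B(x,y)=-\sum_iy_i(\nabla x)_i,$$
and $Q(x)=\frac12B(x,x)$. Call a sequence periodic if it has period $n$. Let $\mV$ be the space of sequences whose sum over each residue class modulo $n$ is zero. It has dimension $n(R-1)$ and is orthogonal to the periodic sequences.

We have $(\nabla x)_i=0$ exactly when $x_{i-1},x_i,x_{i+1}$ are the values of a linear function on $\rho_{i-1},\rho_i,\rho_{i+1}$. So $\nabla x=0$ forces $x$ to be periodic, and $Q$ is nondegenerate on $\mV$. If $x$ is the projection of $d$ to $\mV$, then $\Phi(d)=\Phi(x)$, and $\Delta(d)=Q(x)$ by \eqref{disc}.

\begin{proposition}\label{kernel}
The function $\Phi$ is a kernel of depth at most $R-1$ on $\mV$.
\end{proposition}

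\begin{proof}
We first check (b). Suppose $\Phi(x)\ne0$ at a generic rational point with distinct entries. After scaling, $x$ is integral. By Proposition \ref{generic}, there is a stable bundle with discriminant $Q(x)$. Pull it back to a smooth projective surface which is finite over $\mX$ \cite{KV04}. The pullback is semistable, so Bogomolov's inequality gives $Q(x)\ge0$ \cite[Lemma 3.2.2, Theorem 3.4.1]{HL10}.

For (a), Proposition \ref{generic}(2) allows us to choose the words. Parametrize the knot by $\mR/nR\mZ$, so that it meets the gates at the integers. Halfway between two gates, put the strands in an order which is independent of $x$. Use standard words in both halves. Each half-strand is then adjacent to one integer $i$.

A set $S$ in \eqref{kappa} defines a partition $\pi$ of the half-strands, generated by joining the two half-strands at each crossing of $S$. Let $\Phi_\pi$ be the sum of the terms with a given $\pi$. Standard words are compatible with erasing strands. Hence $\Phi_\pi$ depends only on the signs of the linear forms
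\begin{equation}\label{forms}
x_i-x_{i'},\qquad\sum_{j\in J}\theta_jx_j .
\end{equation}
Here $i$ and $i'$ are adjacent to two half-strands in the same block of $\pi$, and $J$ is the set of integers on an arc between these half-strands.

Fix one set $S_0$, occurring for some $x$, which induces $\pi$. It consists of at most $R-1$ noncrossing chords. By telescoping, all the forms \eqref{forms} are linear combinations of those attached to the chords of $S_0$. It remains to compute the Gram matrix of the vectors representing the latter.

Take a chord of $S_0$, with $|J|=nk$, and put $f=\one_J-k/R$. Choose a periodic sequence $y$ with $\sum_{j=1}^ny_jD_j=H$ which vanishes at the two gates enclosing the crossing. Choose a nonzero periodic sequence $y'$ with $\sum_{j=1}^n y'_jD_j=0$ and $y'_i=0$. Both can be taken rational. The entrywise products $c=fy$ and $c'=fy'$ lie in $\mV$. We have $\nabla c=f\theta$, while $\nabla c'$ is a nonzero multiple of $\one_{\{i\}}-\one_{\{i'\}}$. So $c$ and $c'$ represent the two forms \eqref{forms}, up to scalars.

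Let $\tilde f,\tilde c,\tilde c'$ belong to any chord of $S_0$. If this chord is adjacent to the same gate as the first, then $\tilde c$ and $\tilde c'$ vanish at $i$ and $i'$. If not, then $i$ and $i'$ lie on the same side of it, since the chords do not cross. In both cases $\tilde c$ and $\tilde c'$ have equal entries at $i$ and $i'$. Thus $c'$ lies in the radical of the span.

Since the chords do not cross, $f\tilde f$ has the same sum over every residue class modulo $n$. Therefore
$$B(c,\tilde c)=-\frac{H^2}n\sum_if_i\tilde f_i .$$
This matrix is negative semidefinite, of rank at most $|S_0|\le R-1$. A function of finitely many signs is a polynomial in those signs, so (a) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The sequences $d$ in \eqref{lattice} project onto a rational coset of a lattice in $\mV$. Modulo shifts, the fibers are finite and of constant size. Since $H$ is generic, Proposition \ref{generic}(2) shows that $\Phi$ is constant near each point of this coset. Now apply Propositions \ref{kernel} and \ref{theta}.
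\end{proof}

\begin{remark}\label{gjk}
The proof still works if we fix the representations of the generic stabilizers of the $D_j$ on the fibers, because this only imposes congruence conditions on $d$. Once they are fixed, the modified Euler characteristic is $-\rk(\mathcal E)\Delta$ plus a constant, for $\mathcal E$ as in Section 2.1.

Suppose there are no strictly semistable bundles, and grade the rank $2$ series of $\mP(a,b,c)$ by the modified Euler characteristic, as in \cite{GJK17}. Then it is a finite sum of mixed mock modular forms of weight $3/2$ and depth at most $1$ in the variable $q^{-\rk\mathcal E}$, each multiplied by a power of $q$. If $a,b,c$ are pairwise coprime, there is a single summand. For generic $H$, the same holds in rank $R$, with weight $3(R-1)/2$ and depth at most $R-1$.
\end{remark}

\end{document}
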